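\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\oV}{\overline V}
\newcommand{\bc}{\mathbf c}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\sgn}{sgn}

\title{Lowest Weight Representations of the Lie Superalgebra $\osp(1|2n)$\\ with Tableau Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a basis for every simple lowest weight module of $\osp(1|2n)$ on which $\gl(n)$ acts locally finitely, whether it is unitary or not. The basis vectors are labelled by oscillating tableaux and are polynomials in the creation operators with integer coefficients. They come from a basis of the induced module such that every submodule is spanned by basis vectors. A planar diagram attached to a tableau determines the composition factor to which its vector belongs. The construction extends to $\osp(2m+1|2n)$.
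\end{abstract}

\section{Introduction}

A simple lowest weight module is usually presented as an induced module divided by its maximal submodule. The induced module is easy to describe, and the character of the quotient can often be written as an alternating sum. To calculate in the quotient one needs more: a list of vectors that remain independent in it and, preferably, a complementary list of vectors that vanish.

We consider this problem for $\osp(1|2n)$, the Lie superalgebra generated by $n$ pairs of paraboson operators \cite{GP}. Its simple lowest weight modules with locally finite $\gl(n)$-action are the modules $L_n(p,\lambda)$ of lowest weight $(\lambda_1+\frac p2,\dots,\lambda_n+\frac p2)$, where $p\in\C$ and $\lambda$ is a partition. Each is the quotient of an induced module $\oV_n(p,\lambda)$. The family contains all finite-dimensional simple modules, all simple unitary lowest weight modules, and many modules of neither kind. The paraboson Fock spaces are those with $\lambda=\varnothing$ and $p$ a positive integer.

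For the Fock spaces a Gelfand--Zetlin basis was found by Lievens, Stoilova and Van der Jeugt \cite{LSV}. Bisbo, De Bie and Van der Jeugt \cite{BDV} then constructed a basis of $\oV_n(p,\varnothing)$, indexed by Young tableaux, whose non-zero images form a polynomial basis of the Fock space. A basis of the same modules adapted to $\gl(n)$ is given in \cite{BV}. Related work on other lowest weights includes the Fischer decomposition for $p\ge 2n$ \cite{LS}, crystal bases for oscillator modules \cite{Kw}, and bases for unitary modules of classical Lie algebras in dual pairs \cite{EH}. These results concern modules that occur in tensor powers of a Fock space, which a general $L_n(p,\lambda)$ does not.

Here we remove the restrictions on $p$ and $\lambda$ from the basis theorem of \cite{BDV}. Only $p\in\Z$ needs attention, since otherwise the induced module is simple. For every $p\in\Z$, every $\lambda$ and every $n$ we construct vectors $v_A$ with integer coefficients that form a basis of $\oV_n(p,\lambda)$. Each tableau $A$ has a diagram, from which one reads off a number called its defect. The vectors of defect zero give a basis of $L_n(p,\lambda)$, and all the others map to zero. In fact every submodule of $\oV_n(p,\lambda)$ is spanned by an explicit subset of the $v_A$, so all subquotients receive bases at once. This is Theorem~\ref{main}.

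Several of the tools are borrowed. Turning a tableau into an oriented planar diagram is an idea of Brundan and Stroppel \cite{BS}. For Brauer and related algebras and for type $D$, see \cite{CD,ES,LeS,Li}. The rule for composition factors that we recover is of the kind found there, and we do not claim it as new. Our commuting operators are a spin version of those of Nazarov \cite{Na}, and the monomials from which we start resemble those of \cite{MY}. These methods are suited to weight spaces in which each index occurs once. The main new step is a straightening law for repeated indices that holds inside every submodule.

Section~\ref{s2} introduces the modules, Section~\ref{s3} the tableaux and Section~\ref{s4} the vectors. The basis theorem is proved in Section~\ref{s5} and extended to $\osp(2m+1|2n)$ in Section~\ref{s6}. Our vectors differ from those of \cite{BDV} even for $\lambda=\varnothing$, and they depend on $p$. The example in Section~\ref{s7} shows that in general no basis independent of $p$ is compatible with all submodules. We do not give closed formulas for the matrix elements of the generators. Two calculations are placed in appendices.

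The following symbols are used throughout.
\begin{center}
\begin{tabular}{rl}
$\g_n$ & The Lie superalgebra $\osp(1|2n)$\\
$\oV_n(p,\lambda)$, $L_n(p,\lambda)$ & Induced module and its simple quotient\\
$P_r(\lambda)$ & Weight space of weight $(1^r)$ in $\oV_r(p,\lambda)$\\
$Y_k$ & Commuting operators on $P_r(\lambda)$\\
$\rho_\mu$ & Identification of indices according to the weight $\mu$\\
$\mathbb W_r(\lambda)$ & Paths of length $r$ from $\varnothing$ to $\lambda$\\
$\bc(T)$, $\df(T)$, $\tau(T)$ & Residue sequence, defect and type of a path $T$\\
$\mathbb O_n(p,\lambda)$ & Oscillating tableaux of shape $\lambda$\\
$v_A$, $\omega_A$ & Tableau vectors in $\oV_n(p,\lambda)$ and $L_n(p,\lambda)$
\end{tabular}
\end{center}

\section{The modules $\oV_n(p,\lambda)$ and $L_n(p,\lambda)$}\label{s2}

By \cite{GP}, $\g_n=\osp(1|2n)$ has odd generators $B_1^\pm,\dots,B_n^\pm$ and relations
\begin{equation}\label{rel}
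[\{B_i^\xi,B_j^\eta\},B_l^\epsilon]=(\epsilon-\xi)\delta_{il}B_j^\eta+(\epsilon-\eta)\delta_{jl}B_i^\xi .
\end{equation}
Fix $p\in\C$ and put
\[
E_{ij}=\tfrac12\{B_i^+,B_j^-\}-\tfrac p2\delta_{ij},\qquad R^\pm_{ij}=\{B_i^\pm,B_j^\pm\}.
\]
The $E_{ij}$ span a copy of $\gl(n)$. A vector has \emph{weight} $\mu$ if each $E_{ii}$ acts on it by $\mu_i$, so the shift by $\frac p2$ is omitted from now on. Let $\g_n^+$ be the span of the $B_i^+$ and $R_{ij}^+$, and let $\mathfrak u_n$ be the span of $\g_n^+$ and the $E_{ji}$ with $i<j$.

For partitions we follow \cite{Mac}. Let $F_n(\lambda)$ be the simple $\gl(n)$-module of highest weight $\lambda$, taken to be zero if $\ell(\lambda)>n$. We realize it as the span of products of minors of a matrix of variables $(\zeta_{ia})$ with $n$ rows, one minor on the columns $1,\dots,\lambda_k'$ for each $k$. The product $w_\lambda$ of leading principal minors is the highest weight vector.

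\begin{Definition}
Let $\oV_n(p,\lambda)=U(\g_n^+)\otimes F_n(\lambda)$ be the $\g_n$-module induced from $F_n(\lambda)$, on which the $B_i^-$ act by zero. Its simple quotient is $L_n(p,\lambda)$. Both are zero if $\ell(\lambda)>n$.
\end{Definition}

The module $\oV_n(p,\lambda)=U(\mathfrak u_n)w_\lambda$ has finite length. Its underlying space and the actions of $\g_n^+$ and the $E_{ij}$ do not depend on $p$. Its character is
\begin{equation}\label{char}
\ch\oV_n(p,\lambda)=\frac{s_\lambda(t_1,\dots,t_n)}{\prod_i(1-t_i)\prod_{i<j}(1-t_it_j)}.
\end{equation}

It will be necessary to change the rank. Call a $\g_q$-module $Q$ \emph{polynomial} if its weight spaces are finite-dimensional and it is a direct sum of $\gl(q)$-modules $F_q(\kappa)$. For $n\le q$, let $Q|_n$ be the sum of the weight spaces $Q_\mu$ with $\mu_i=0$ for all $i>n$. This is an exact functor to $\g_n$-modules.

\begin{Lemma}\label{trunc}
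We have $\oV_q(p,\lambda)|_n=\oV_n(p,\lambda)$ and $L_q(p,\lambda)|_n=L_n(p,\lambda)$. If $Q$ is polynomial and $N$ is a submodule of $Q|_n$, then $(U(\g_q)N)|_n=N$.
\end{Lemma}
\begin{proof}
Grade $Q$ and $\g_q$ by $\sum_{i>n}E_{ii}$. The space $Q|_n$ is killed by the elements of negative degree and by the $E_{ij}$ with $i,j>n$. The last assertion therefore follows from the PBW theorem. It implies that $Q|_n$ is simple or zero when $Q$ is simple. The first equality is clear from the definition.
\end{proof}

For $r\le q$ write $Q^{[r]}$ for the weight space of weight $(1^r,0^{q-r})$, and let $P_r(\lambda)=\oV_q(p,\lambda)^{[r]}$. This space does not depend on $q$. Given $\mu\in\mathbb N_0^n$ with $|\mu|=r$, let $\rho_\mu$ be the substitution that replaces the first $\mu_1$ indices by $1$, the next $\mu_2$ indices by $2$, and so on. It is applied to the $B_i^+$ and to the row indices of the $\zeta_{ia}$. For $q\ge n,r$ this is the action of a $q\times q$ matrix, so it preserves submodules. Put
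\[
J(\mu)=\{1,\dots,r-1\}\setminus\{\mu_1,\ \mu_1+\mu_2,\ \dots\},
\]
and let $s_{ij}$ exchange the indices $i$ and $j$. Then
\begin{equation}\label{rho}
\rho_\mu(Q^{[r]})=Q_\mu,\qquad \rho_\mu s_{j,j+1}=\rho_\mu\quad\text{for }j\in J(\mu).
\end{equation}
Indeed, this is evident for $(\C^q)^{\otimes r}$ and passes to direct summands.

Next consider
\[
C_k=\sum_{i,j\le k}\big(E_{ij}E_{ji}-\tfrac14R_{ij}^+R_{ij}^-\big)+\sum_{i\le k}\big((p-k)E_{ii}-B_i^+B_i^-\big),\qquad Y_k=\tfrac12(C_k-C_{k-1}).
\]
By \eqref{rel}, $C_k$ commutes with $\g_k$. Evaluation on $w_\kappa$ shows that it acts on $\oV_k(p,\kappa)$ by the scalar
\begin{equation}\label{cas}
2\sum_{(a,b)\in\kappa}\big(b-a+\tfrac p2\big).
\end{equation}
The $Y_k$ commute with each other. For $\bc=(c_1,\dots,c_r)$, let $Q_\bc\subset Q^{[r]}$ be their joint generalized eigenspace with eigenvalues $c_k$. Put $e_{ik}=\frac14R_{ik}^+R_{ik}^-$. On $P_r(\lambda)$ we have $E_{ik}E_{ki}=1+s_{ik}$ for $i\ne k$, and so
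\begin{equation}\label{Y}
2Y_k=p-B_k^+B_k^-+2\sum_{i<k}(s_{ik}-e_{ik}).
\end{equation}

When an index $j<r$ is fixed, we write $s=s_{j,j+1}$, $e=e_{j,j+1}$ and $D=Y_j-Y_{j+1}$. These operators commute with $Y_k$ for $k\ne j,j+1$. On $P_r(\lambda)$ they satisfy
\begin{equation}\label{sed}
s^2=1,\qquad se=es=e,\qquad sD+Ds=2(e-1).
\end{equation}
The second relation holds because $s$ commutes with $R^\pm_{j,j+1}$ and fixes vectors that involve neither index. The third follows from $sY_js=Y_{j+1}-s+e$, which is read off from \eqref{Y}.

\section{Oscillating tableaux and their diagrams}\label{s3}

A \emph{path} is a sequence $T=(T_0,\dots,T_r)$ of partitions in which each step adds a box, removes a box, or pauses. The \emph{residue} $c_j$ of step $j$ is $b-a+\frac p2$ if it adds the box $(a,b)$, the negative of this number if it removes that box, and $0$ if it pauses. Put $\bc(T)=(c_1,\dots,c_r)$. Let $\mathbb W_r(\lambda)$ be the set of paths of length $r$ from $\varnothing$ to $\lambda$, and let $K_{\lambda,\bc}$ be the number of these with residue sequence $\bc$.

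In the rest of this section $p\in\Z$. Put $\mathbb X=\frac{p+1}2+\Z$. The \emph{particles} of $\lambda$ are the numbers
\[
z_i=\lambda_i-i+\tfrac{p+1}2,\qquad i\ge1,
\]
and the other elements of $\mathbb X$ are its \emph{holes}. An addition of residue $c$ moves a particle from $c-\frac12$ to $c+\frac12$. A removal of residue $c$ moves a particle from $-c+\frac12$ to $-c-\frac12$. Let $c^*$ be the largest element of $\mathbb X$ not exceeding $c$.

\begin{Definition}
An index $j$ with $1\le j<r$ is an \emph{ascent} of $T$ if $c_j<c_{j+1}$, or if $c_j=c_{j+1}$ and $T_j$ has a particle at $c_j^*$. An \emph{oscillating tableau} of shape $\lambda$ and weight $\mu\in\mathbb N_0^n$ is a pair $A=(T,\mu)$, where $T\in\mathbb W_{|\mu|}(\lambda)$ and every $j\in J(\mu)$ is an ascent of $T$. The set of these tableaux is $\mathbb O_n(p,\lambda)$.
\end{Definition}

Two consecutive steps with the same non-zero residue consist of one addition and one removal, and they involve four distinct positions. They form an ascent exactly when the removal comes first. The next lemma is proved in Appendix~\ref{appA}.

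\begin{Lemma}\label{count}
The number of tableaux of weight $\mu$ in $\mathbb O_n(p,\lambda)$ is $\dim\oV_n(p,\lambda)_\mu$. In particular $\#\mathbb W_r(\lambda)=\dim P_r(\lambda)$.
\end{Lemma}

A positive $x\in\mathbb X$ is a \emph{node} of $\lambda$ if exactly one of $\pm x$ is a particle. The node carries the sign of that particle. In addition, $0$ is a node without a sign if $p$ is even or if $0$ is a particle. A partition is determined by the multiset $\{|z_i|\}$ and the signs of its nodes, and finitely many signs may be changed freely. All non-zero nodes of $\varnothing$ are negative. Along a path from $\varnothing$, the multisets $\{|z_i|\}$ are determined by the residues.

To draw the \emph{diagram} of $T\in\mathbb W_r(\lambda)$, place each node $x$ of $T_j$ at the point $(x,j)$. Between heights $j-1$ and $j$, connect the nodes without crossings, in the half-plane $x\ge0$, as follows.
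\begin{itemize}
\item If $c_j\ne0$, the multiplicities of $|c_j|-\frac12$ and $|c_j|+\frac12$ each change by one. Hence exactly two of the four points at these positions and heights are nodes. Join them.
\item If $c_j=0$ and $\frac12$ is a node, join $(0,j-1)$ to $(\frac12,j-1)$, and join $(0,j)$ to $(\frac12,j)$.
\item Join all remaining nodes vertically.
\end{itemize}
The result is a family of disjoint curves that depends only on $\bc(T)$. A curve with both ends at the top is an \emph{arc}, and a curve from the bottom to the top is a \emph{line}.

\begin{Definition}
An arc is \emph{negative} if its right end has sign $-$ in $\lambda$. The \emph{defect} $\df(T)$ is the number of negative arcs. The \emph{type} $\tau(T)$ is the partition obtained from $\lambda$ by changing the signs at both ends of every negative arc, there being nothing to change at $0$. A tableau $(T,\mu)$ has the defect and type of $T$.
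\end{Definition}

For example, let $p=0$ and $T=(\varnothing,(1),(2),(1))$. Then $\bc(T)=(0,1,-1)$, and the nodes smaller than $2$ are successively
\[
\{0,\tfrac12^-,\tfrac32^-\},\qquad\{0,\tfrac12^+,\tfrac32^-\},\qquad\{0\},\qquad\{0,\tfrac12^+,\tfrac32^-\}.
\]
The only arc joins $\frac12$ to $\frac32$ and is negative. Thus $\df(T)=1$ and $\tau(T)=(2,1)$.

Call an arc or a line \emph{covered} if it is nested inside an arc or lies to the right of a line.

\begin{Lemma}\label{diag}
Let $\bc$ be the residue sequence of a path starting at $\varnothing$.
\begin{enumerate}
\item[$(a)$] All non-zero values of the function $\lambda\mapsto K_{\lambda,\bc}$ are equal. This function is invariant under changing the signs at both ends of an arc.
\item[$(b)$] Let $K_{\lambda,\bc}\ne0$. A covered curve contains no node $0$. The ends of a covered arc have opposite signs in $\lambda$, and the top end of a covered line has sign $-$.
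\item[$(c)$] For paths to $\lambda$ of defect zero, the pairs of nodes joined by arcs depend only on $\lambda$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By inspecting the moves of a particle, one sees that the paths with residue sequence $\bc$ correspond to the assignments of signs that obey the following rules. All signs at height $0$ are negative. Two directly joined non-zero nodes have equal signs if their heights differ, and opposite signs if their heights agree. These are affine equations over $\mathbb F_2$, and reading off the top signs is an affine map. Changing all signs along an arc preserves the equations. This proves $(a)$.

A covered curve is separated from the region $x<0$ by the curve that covers it, so it contains no node $0$. Along it the rules say that the signs define an orientation, upwards at $+$ and downwards at $-$. This proves $(b)$.

For $(c)$, count a node $0$ as positive. Suppose that consecutive nodes $a<b$ have signs $-,+$. Since the defect is zero, $a$ is not the right end of an arc. If $b$ were not a right end either, its curve would be covered, and $(b)$ would force the sign $-$ at $b$. Thus $b$ is a right end, and by planarity it is joined to $a$. Delete such pairs repeatedly. The remaining signs are $+\cdots+--\cdots$, and the remaining negative nodes must lie on lines. By $(b)$, the curves at the remaining positive nodes are not covered. They therefore join the first of these nodes to the second, the third to the fourth, and so on, with at most the last one on a line.
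\end{proof}

\section{Tableau vectors in $\oV_n(p,\lambda)$ and $L_n(p,\lambda)$}\label{s4}

For weights, write $\kappa\prec\kappa'$ if $|\kappa|<|\kappa'|$, or if $|\kappa|=|\kappa'|$ and $\kappa$ is lexicographically larger. For paths in $\mathbb W_r(\lambda)$, write $T'<T$ if $T_k'\prec T_k$ at the largest $k$ where they differ. Define
\[
\xi_T=G_1G_2\cdots G_rw_\lambda\in P_r(\lambda),\qquad
G_j=\begin{cases}E_{ji}&\text{if step $j$ adds a box in row $i$,}\\ R^+_{ij}&\text{if step $j$ removes a box in row $i$,}\\ B_j^+&\text{if step $j$ pauses.}\end{cases}
\]

For a fixed $j$ with $1\le j<r$, group the paths into classes by forgetting $T_j$, and order the classes by the same rule. Let $\mathcal F_T$ be the span of the $\xi_{T'}$ whose class is at most that of $T$. Let $\mathcal F_T'$ be the span of those whose class is strictly smaller, and put $Z_T=\mathcal F_T/\mathcal F_T'$.

\begin{Lemma}\label{tri}
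Let $p\in\C$.
\begin{enumerate}
\item[$(a)$] The $\xi_T$ form a basis of $P_r(\lambda)$, and $(Y_k-c_k(T))\xi_T\in\operatorname{span}\{\xi_{T'}:T'<T\}$.
\item[$(b)$] The spaces $\mathcal F_T$ are stable under $s$, $e$ and all $Y_k$. On $Z_T$ the operator $e$ has rank at most one, and it vanishes unless $T_{j-1}=T_{j+1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We begin with a remark on a polynomial $\g_k$-module $Q$. The root vectors in $\mathfrak u_k$ raise weights for $\prec$, and the other root vectors lower them. Hence
\[
Q_{\prec\kappa}=U(\mathfrak u_k)\sum_{\gamma\prec\kappa}Q_\gamma
\]
is a submodule, and homomorphisms respect these submodules. If $Q$ is generated over $U(\mathfrak u_k)$ by certain weight vectors, then $Q_{\prec\kappa}$ is generated by those of weight $\prec\kappa$. Modulo $Q_{\prec\kappa}$, a vector of weight $\kappa$ generates a quotient of $\oV_k(p,\kappa)$ if $\kappa$ is a partition, and it is zero otherwise.

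We use induction on $r$ and may assume $|\lambda|\le r$. Let $Q$ be the $\g_{r-1}$-module formed by the vectors of $\oV_r(p,\lambda)$ with $E_{rr}=1$. By the PBW theorem it is generated over $U(\mathfrak u_{r-1})$ by $w_\lambda$ if $\lambda=(1^r)$, and otherwise by
\[
E_{ri}w_\lambda,\qquad B_r^+w_\lambda,\qquad R_{ir}^+w_\lambda\qquad(i<r).
\]
These generators have distinct weights. The remark gives a filtration of $P_r(\lambda)=Q^{[r-1]}$ whose factors are quotients of the spaces $P_{r-1}(\kappa)$, one for each possible $\kappa=T_{r-1}$, in increasing order. So the $\xi_T$ span $P_r(\lambda)$. They form a basis by the last assertion of Lemma~\ref{count}, neither side of which depends on $p$. The factors are then isomorphic to the $P_{r-1}(\kappa)$. Induction and \eqref{cas} give $(a)$, and also $(b)$ for $j<r-1$.

For $j=r-1$, let $Q'$ be the $\g_{r-2}$-module of vectors with $E_{r-1,r-1}=E_{rr}=1$. Applying the preceding argument twice shows that, in degrees at most $r-2$, it is generated over $U(\mathfrak u_{r-2})$ by the vectors $G_{r-1}G_rw_\lambda$. Hence $(Q'_{\prec\kappa})^{[r-2]}$ is spanned by the $\xi_T$ with $T_{r-2}\prec\kappa$. By $(a)$, the next factor of this filtration is $P_{r-2}(\kappa)\otimes Z$, where $Z=(Q'/Q'_{\prec\kappa})_\kappa$. The operators $Y_1,\dots,Y_{r-2}$ act triangularly on the first tensor factor. The operators $s,e,Y_{r-1},Y_r$ commute with $\g_{r-2}$ and act on the second. This proves stability and identifies $Z_T$ with $Z$.

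Finally, $e$ factors through the $\g_{r-2}$-homomorphism $R^-_{r-1,r}\colon Q'\to\oV_{r-2}(p,\lambda)$. For the latter module the analogue of $Z$ has dimension at most one, and it is zero unless $\kappa=\lambda$.
\end{proof}

\begin{Definition}\label{vec}
Let $p\in\Z$. For $T\in\mathbb W_r(\lambda)$ put
\[
\psi_T=\prod_{\substack{T'<T\\ \bc(T')\ne\bc(T)}}\big(2Y_k-2c_k(T')\big)\ \xi_T,
\]
where, in each factor, $k$ is the last index at which $\bc(T')$ and $\bc(T)$ differ. For $A=(T,\mu)\in\mathbb O_n(p,\lambda)$, the \emph{tableau vector} is $v_A=\rho_\mu(\psi_T)\in\oV_n(p,\lambda)$. Its image in $L_n(p,\lambda)$ is $\omega_A$.
\end{Definition}

The vector $v_A$ has weight $\mu$. It is an integer combination of vectors $B^+_{i_1}\cdots B^+_{i_k}f$ with $f$ a product of minors, because the operators $G_j$, $2Y_k$ and $\rho_\mu$ preserve such combinations by \eqref{rel} and \eqref{Y}.

\begin{Lemma}\label{psi}
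The vector $\psi_T$ is a non-zero multiple of $\xi_T$ plus a combination of the $\xi_{T'}$ with $T'<T$. The $\psi_T$ with $\bc(T)=\bc$ form a basis of the generalized eigenspace $P_r(\lambda)_\bc$.
\end{Lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{tri}$(a)$. Let $\bc'\ne\bc(T)$, and let $a$ be the number of paths $T'<T$ with residue sequence $\bc'$. In the span of the $\xi_{T'}$ with $T'\le T$, the generalized eigenspace for $\bc'$ has dimension $a$. It is killed by the corresponding factor $(2Y_k-2c_k')^a$ of the product. Hence $\psi_T\in P_r(\lambda)_{\bc(T)}$, and the second assertion follows.
\end{proof}

\section{Bases for $\oV_n(p,\lambda)$ and $L_n(p,\lambda)$}\label{s5}

The proof of the basis theorem has two parts. We first show that each generalized eigenspace $P_r(\lambda)_\bc$ belongs to a single composition factor. We then show that, inside any submodule, the paths that are not tableaux become redundant when $\rho_\mu$ is applied.

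Let $\oV=\oV^0\supset\oV^1\supset\cdots$ be the Jantzen filtration of $\oV_q(p,\lambda)$, obtained by varying $p$ in the contravariant form. Its term $\oV^1$ is the maximal submodule. Regard \eqref{char} as a function $\chi(z_1,\dots,z_q)$ of the numbers $z_i=\lambda_i-i+\frac{p+1}2$, and extend it by antisymmetry. Taking orders of vanishing in the determinant formula of Oshima and Yamazaki \cite[Theorem~1]{OY} gives
\begin{equation}\label{jantzen}
\sum_{k\ge1}\ch\oV^k=\sum_{\substack{i<j\le q\\ z_i+z_j\in\Z_{<0}}}\chi(\dots,-z_j,\dots,-z_i,\dots)+\sum_{\substack{i\le q\\ 2z_i\in\{-1,-3,\dots\}}}\chi(\dots,-z_i,\dots).
\end{equation}
Here the displayed entries replace $z_i,z_j$ and $z_i$ respectively. For $p\notin\Z$ both sums are empty and $\oV$ is simple. From now on $p\in\Z$.

\begin{Proposition}\label{sep}
Let $T\in\mathbb W_r(\lambda)$, $\bc=\bc(T)$ and $q\ge r$. A submodule $N$ of $\oV_q(p,\lambda)$ contains $P_r(\lambda)_\bc$ if $L_q(p,\tau(T))$ is one of its composition factors. Otherwise $N_\bc=0$. Moreover, $\oV^k$ contains $P_r(\lambda)_\bc$ if and only if $k\le\df(T)$.
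\end{Proposition}
\begin{proof}
Characters of simple modules are linearly independent, so we may apply the exact functor $Q\mapsto Q_\bc$ to \eqref{jantzen}. For nodes $a<b$ of $\lambda$, let $\lambda^{ab}$ be obtained by changing their signs, and let $\nu(a,b)$ be the number of nodes strictly between them. We obtain
\begin{equation}\label{sum}
\sum_{k\ge1}\dim\oV^k_\bc=\sum_{\substack{a<b\\ b\text{ has sign }-}}(-1)^{\nu(a,b)}K_{\lambda^{ab},\bc}.
\end{equation}
To see this, note that a term of the first sum in \eqref{jantzen} has distinct entries exactly when $a=|z_i|$ and $b=-z_j$ are nodes. The second sum supplies the terms with $a=0$ for even $p$. The parity of the sorting permutation is that of the number of particles with absolute value strictly between $a$ and $b$, which is the parity of $\nu(a,b)$. A term of \eqref{sum} that moves a particle $z_j$ with $j>q$ is zero, since $\lambda^{ab}$ then has more than $r$ rows.

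An arc encloses an even number of nodes. By Lemma~\ref{diag}$(a)$, each negative arc therefore contributes $K_{\lambda,\bc}$ to \eqref{sum}. Consider a non-zero term in which $a$ and $b$ are not joined. Lemma~\ref{diag}$(b)$ applies to both $\lambda$ and $\lambda^{ab}$, so neither the curve at $a$ nor the curve at $b$ is covered. The curve at $a$ is thus an arc whose other end $a'$ satisfies $a'<b$. By Lemma~\ref{diag}$(a)$, the terms $(a,b)$ and $(a',b)$ cancel. Hence
\begin{equation}\label{defect}
\sum_{k\ge1}\dim\oV^k_\bc=\df(T)\,K_{\lambda,\bc}.
\end{equation}

We claim that $\dim L_q(p,\lambda)_\bc$ equals $K_{\lambda,\bc}$ if $\df(T)=0$, and is zero otherwise. The first case follows from \eqref{defect}. For the second, use descending induction on $|\lambda|\le r$. By \eqref{defect}, $\oV^1$ has a composition factor $L_q(p,\kappa)$ with non-zero $\bc$-eigenspace, and $|\lambda|<|\kappa|\le r$. By induction and Lemma~\ref{diag}$(a)$, this eigenspace has dimension $K_{\kappa,\bc}=K_{\lambda,\bc}$, which leaves nothing for the other factors. This proves the claim. It also shows that in both cases a single composition factor accounts for all of $P_r(\lambda)_\bc$. So $N_\bc$ is zero or the whole eigenspace, and \eqref{defect} gives the assertion about $\oV^k$.

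It remains to identify this factor. Let $\mathcal T$ be the set of types of the paths to $\lambda$ of length at most $q$. For every sequence $\bc'$ of length at most $q$ we have
\begin{equation}\label{types}
K_{\lambda,\bc'}=\sum_{\tau\in\mathcal T}\dim L_q(p,\tau)_{\bc'}.
\end{equation}
Indeed, suppose that the term of $\tau=\tau(T')$ is non-zero. Then $\bc'$ and $\bc(T')$ both belong to paths to $\tau$ of defect zero, so their arcs agree by Lemma~\ref{diag}$(c)$. By Lemma~\ref{diag}$(a)$ the term equals $K_{\lambda,\bc'}$, and $\tau$ is the type of the paths to $\lambda$ with residues $\bc'$. Conversely, if such paths exist, their type gives a non-zero term.

The functions $\bc'\mapsto\dim L_q(p,\kappa)_{\bc'}$ with $|\kappa|\le q$ are linearly independent. In fact, on the residue sequence of a path to $\kappa$ that consists of additions, the function of $\kappa$ is non-zero, while that of any other partition of size at least $|\kappa|$ vanishes. So \eqref{types} shows that $L_q(p,\tau(T))$ is a composition factor of $\oV$. Its $\bc$-eigenspace is non-zero, so it is the factor we seek.
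\end{proof}

We turn to the second part. Fix $j$. For a space $Z$ on which $D$ acts, let $Z^-$, $Z^0$ and $Z^+$ be the sums of the generalized eigenspaces with negative, zero and positive eigenvalue. We need the following analogue of a formula of Nazarov \cite{Na}, which is proved in Appendix~\ref{appB}.

\begin{Lemma}\label{bubble}
Suppose that $T_{j-1}=T_{j+1}=\kappa$. Let $\mathcal D$ be the multiset of the doubled residues of all additions and removals that can be applied to $\kappa$. On $Z_T$ we have $e(u-D)^{-1}e=\theta(u)e$, where
\[
u+1+2u\,\theta(-u)=(u+1)\prod_{d\in\mathcal D}\frac{u-d}{u+d}.
\]
\end{Lemma}

\begin{Lemma}\label{local}
Let $Z\subset Z_T$ be stable under $s$, $e$ and $D$.
\begin{enumerate}
\item[$(a)$] We have $Z=(1-s)Z+Z^-+Z^0$.
\item[$(b)$] If $c_j(T)=c_{j+1}(T)$ and $j$ is not an ascent of $T$, then $Z=(1-s)Z+Z^-+DZ^0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
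Let $\phi\in Z^*$ vanish on the right-hand side, and put $\Phi(u)=\phi(u-D)^{-1}$. The poles of $\Phi$ are positive, except that in case $(b)$ there may also be a simple pole at $0$. By \eqref{sed}, $(u-D)s=s(u+D)-2(e-1)$. Multiply this by $\Phi(u)$ on the left and by $(-u-D)^{-1}$ on the right. Using $\phi s=\phi$ and $2u\Phi(u)(-u-D)^{-1}=\Phi(-u)-\Phi(u)$, we get
\begin{equation}\label{func}
(1-u)\Phi(-u)=\Phi(u)\big(1+us+2u\,e(-u-D)^{-1}\big).
\end{equation}

We first show that $f(u)=\Phi(u)e$ vanishes. By Lemma~\ref{tri}$(b)$ we may assume $T_{j-1}=T_{j+1}=\kappa$. Multiplying \eqref{func} by $e$ and using Lemma~\ref{bubble} gives
\[
(1-u)f(-u)=(1+u)f(u)\prod_{d\in\mathcal D}\frac{u-d}{u+d}.
\]
This says that
\[
g(u)=(1+u)f(u)\,\frac{\prod_{d>0}(u-d)}{\prod_{d<0}(u+d)}
\]
satisfies $g(-u)=\pm g(u)$. The poles of $g$ are non-negative and $g(-1)=0$. By symmetry, its only possible pole is $0$, and $g(1)=0$ as well.

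At infinity $g=O(u^\sigma)$, where $\sigma=\sum_{d\in\mathcal D}\sgn d$. If $\pi$ is the indicator function of the particles of $\kappa$, then
\begin{equation}\label{sigma}
\sigma=\sum_{x\in\mathbb X}\sgn\big(x+\tfrac12\big)\big(\pi(x)-\pi(x+1)\big)=\pi(0^*)+\pi(-0^*)-1.
\end{equation}
In case $(a)$, $g$ is therefore a polynomial of degree at most one. In case $(b)$ the two residues are both equal and opposite, hence zero, and $T_j$ has a hole at $0^*$. Then $\kappa$ has a hole at one of $\pm0^*$, so $\sigma\le0$ and $ug$ is a polynomial of degree at most one. In both cases the zeros at $\pm1$ force $g=0$, and so $f=0$.

Now \eqref{func} reads $(1-u)\Phi(-u)=\Phi(u)(1+us)$. The right-hand side is regular for $u<0$, so $\Phi$ has no positive poles. Thus $\Phi(u)=\phi/u$. Substitution gives $(u-1)\phi=(u+1)\phi$, whence $\phi=0$.
\end{proof}

\begin{Proposition}\label{straight}
Let $\mu\in\mathbb N_0^n$, $r=|\mu|$ and $q\ge n,r$. For every submodule $N$ of $\oV_q(p,\lambda)$, the weight space $N_\mu$ is spanned by the $v_A$ with $A=(T,\mu)\in\mathbb O_n(p,\lambda)$ and $\psi_T\in N$.
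\end{Proposition}
\begin{proof}
By Proposition~\ref{sep} and Lemma~\ref{psi}, $N^{[r]}$ is spanned by the $\psi_T$ that it contains. Say that $T'$ \emph{precedes} $T$ if $\bc(T')$ is lexicographically smaller than $\bc(T)$, or if these sequences are equal and $T'<T$. Let $\psi_T\in N$, and suppose that $j$ is not an ascent of $T$. By \eqref{rho} and induction, it suffices to prove
\begin{equation}\label{goal}
\psi_T\in(1-s)N^{[r]}+\operatorname{span}\{\psi_{T'}\in N:T'\text{ precedes }T\}.
\end{equation}

Let $P$ be the sum of the spaces $N_\bc$ for which $\bc$ agrees with $\bc(T)$ outside positions $j$ and $j+1$. It is stable under $s$, $e$ and $D$. The sum of all residues is fixed by $\lambda$, so the lexicographic order of these sequences is the order of the eigenvalues $c_j-c_{j+1}$ of $D$. By induction along the filtration of Lemma~\ref{tri}$(b)$, the conclusion of Lemma~\ref{local}$(a)$ holds for every subspace of $P_r(\lambda)$ stable under $s$, $e$ and $D$. In particular $P=(1-s)P+P^-+P^0$. This proves \eqref{goal} when $c_j(T)>c_{j+1}(T)$.

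Now let $c_j(T)=c_{j+1}(T)=c$. Put $\mathcal F=\mathcal F_T\cap P$ and $\mathcal F'=\mathcal F_T'\cap P$. Applying Lemma~\ref{local}$(b)$ to $\mathcal F/\mathcal F'$, and the preceding observation to $\mathcal F'$, gives
\[
\psi_T\in\mathcal F=(1-s)\mathcal F+\mathcal F^-+D\mathcal F^0+(\mathcal F')^0.
\]
The paths that occur in $\mathcal F^-$ precede $T$. By Lemmas~\ref{tri} and~\ref{psi}, $\mathcal F^0$ is spanned by the $\psi_{T'}$ with $\bc(T')=\bc(T)$ and with class at most that of $T$.

We claim that all these paths satisfy $T'\le T$. It is enough to see that $T_j$ is the largest partition from which a step of residue $c$ leads to $T_{j+1}$. For $c\ne0$ this holds because step $j+1$ is a removal. For $c=0$ there are two such partitions only when $\frac12$ is a node. The larger of the two has a hole at $-\frac12$, as $T_j$ does. This proves the claim.

Since $D$ is strictly triangular on $\mathcal F^0$, both $D\mathcal F^0$ and $(\mathcal F')^0$ involve only paths $T'<T$. This proves \eqref{goal}.
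\end{proof}

\begin{Theorem}\label{main}
Let $p\in\Z$, and let $\lambda$ be a partition with $\ell(\lambda)\le n$.
\begin{enumerate}
\item[$(a)$] The vectors $v_A$, for $A\in\mathbb O_n(p,\lambda)$, form a basis of $\oV_n(p,\lambda)$.
\item[$(b)$] Every submodule $N$ of $\oV_n(p,\lambda)$ has the basis
\[
\{v_A: L_n(p,\tau(A))\text{ is a composition factor of }N\}.
\]
The $k$-th term of the Jantzen filtration has the basis $\{v_A:\df(A)\ge k\}$.
\item[$(c)$] The simple module $L_n(p,\lambda)$ has the basis $\{\omega_A:\df(A)=0\}$, and $\omega_A=0$ whenever $\df(A)>0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Fix a weight $\mu$ and choose $q\ge n,|\mu|$. Proposition~\ref{straight}, applied to the whole module, shows that the $v_A$ of weight $\mu$ span the weight space. Lemma~\ref{count} then gives $(a)$.

By $(a)$ and Proposition~\ref{straight}, a submodule of $\oV_q(p,\lambda)$ contains $v_{(T,\mu)}$ if and only if it contains $\psi_T$, and its weight space of weight $\mu$ is spanned by such vectors. By Proposition~\ref{sep}, this happens exactly when $L_q(p,\tau(T))$ is one of its composition factors. In a composition series, $v_{(T,\mu)}$ thus has a non-zero image in that factor, so $\ell(\tau(T))\le n$. Lemma~\ref{trunc} now gives the first part of $(b)$. The contravariant forms in ranks $n$ and $q$ agree in weight $\mu$, so the second part also follows from Proposition~\ref{sep}. The case $k=1$ is $(c)$.
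\end{proof}

For $p\notin\Z$ we have $L_n(p,\lambda)=\oV_n(p,\lambda)$. As this space does not depend on $p$, the basis constructed for any integer parameter may be used. Hence every $L_n(p,\lambda)$ is covered.

We can also express the result in the Clifford algebra valued polynomials used in \cite{BDV}. Let $p$ be a positive integer, and let $\gamma_1,\dots,\gamma_p$ be Clifford generators with $\{\gamma_\alpha,\gamma_\beta\}=2\delta_{\alpha\beta}$. The $B_i^+$ and $B_i^-$ act by $X_i=\sum_\alpha x_{i\alpha}\gamma_\alpha$ and $\sum_\alpha\partial_{i\alpha}\gamma_\alpha$.

\begin{Corollary}
Let $\ell=\ell(\lambda)\le\min(n,p/2)$. In each $v_A$ of defect zero, substitute $X_i$ for $B_i^+$ and $x_{i,2a-1}+\sqrt{-1}\,x_{i,2a}$ for $\zeta_{ia}$, and multiply on the right by $\prod_{a\le\ell}(\gamma_{2a-1}+\sqrt{-1}\,\gamma_{2a})$. The resulting polynomials form a basis of a submodule isomorphic to $L_n(p,\lambda)$. For $\lambda=\varnothing$ this is the paraboson Fock space, and the coefficients are integers.
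\end{Corollary}
\begin{proof}
The factors $\gamma_{2a-1}+\sqrt{-1}\,\gamma_{2a}$ anticommute and have square zero, so the $B_i^-$ kill the image of $F_n(\lambda)$. The substitution is therefore a non-zero homomorphism from $\oV_n(p,\lambda)$. Its image is simple, because the target is unitary for the Fischer inner product.
\end{proof}

\section{Bases for modules of $\osp(2m+1|2n)$}\label{s6}

Let $W$ be a superspace with an ordered basis of $n$ even and $m$ odd \emph{letters}. The algebra $\osp(2m+1|2n)$ has a grading with degree zero part $\gl(W)$ and positive part $\Pi W\oplus S^2W$, where $\Pi$ changes parity. For $\lambda_{n+1}\le m$, let $\oV_W(p,\lambda)$ be induced from the Schur module $S_\lambda W$ twisted by $\frac p2\operatorname{str}$, with the negative part acting by zero. Let $L_W(p,\lambda)$ be its simple quotient. The parastatistics Fock spaces \cite{SV} are obtained for $\lambda=\varnothing$ and positive integers $p$.

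Let $p\in\Z$. Call $j$ a \emph{dual ascent} of $T$ if it is an ascent of the path of conjugate partitions for the parameter $-p$. This means that $c_j>c_{j+1}$, or that $c_j=c_{j+1}$ and $T_j$ has a hole at $-(-c_j)^*$. A weight $\mu$ of size $r$ determines a weakly increasing word $a_1\cdots a_r$ in the letters. A \emph{tableau} is now a pair $A=(T,\mu)$ such that each $j$ with $a_j=a_{j+1}$ is an ascent if that letter is even, and a dual ascent if it is odd. Adjoin $q\ge r$ new even letters $1,\dots,q$, put $W'=\C^q\oplus W$, and define
\[
v_A=E_{a_1,1}\cdots E_{a_r,r}\,\psi_T\in\oV_W(p,\lambda)\subset\oV_{W'}(p,\lambda).
\]

\begin{Theorem}
The $v_A$ form a basis of $\oV_W(p,\lambda)$, and every submodule is spanned by the $v_A$ it contains. Those of defect zero map to a basis of $L_W(p,\lambda)$, and the others map to zero.
\end{Theorem}
\begin{proof}
The proof of Lemma~\ref{trunc} applies to the passage from $W'$ to either summand. Let $N$ be a submodule of $\oV_{W'}(p,\lambda)$. Up to the twist and parity, it is a direct sum of $\gl(W')$-summands of tensor powers of $W'$, since these are completely reducible \cite{BR}. Hence $\rho=E_{a_1,1}\cdots E_{a_r,r}$ maps $N^{[r]}$ onto $N_\mu$. If $a_j=a_{j+1}$, then $\rho s=\varepsilon_j\rho$ on $N^{[r]}$, where $\varepsilon_j$ is $1$ for an even letter $a_j$ and $-1$ for an odd one. The count in Lemma~\ref{count} remains valid, as shown at the end of Appendix~\ref{appA}.

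For odd letters we need Lemma~\ref{local} with $1+s$, $Z^+$ and dual ascents in place of $1-s$, $Z^-$ and ascents. Now $\phi s=-\phi$, the non-zero poles of $\Phi$ are negative, and the left-hand side of \eqref{func} becomes $(1+u)\Phi(-u)$. The function
\[
g(u)=f(u)\,\frac{\prod_{d<0}(u-d)}{\prod_{d>0}(u+d)}
\]
satisfies $g(-u)=(-1)^\sigma g(u)$, so its only possible pole is $0$. It is $O(u^{-1-\sigma})$, and hence $O(u^{-2-\sigma})$ by parity. By \eqref{sigma}, $\sigma\ge-1$ in case $(a)$ and $\sigma\ge0$ in case $(b)$. Thus $g$, respectively $ug$, is a polynomial that vanishes at infinity, and $f=0$. As before this gives $\Phi=\phi/u$ and then $\phi=0$.

The proof of Proposition~\ref{straight} now applies, with the sequences $(\varepsilon_1c_1,\dots,\varepsilon_rc_r)$ ordered lexicographically. When $c_j=c_{j+1}$ and $j$ is not a dual ascent, $T_j$ is again the largest possible predecessor of $T_{j+1}$. This proves the first assertion. For the second, take $N$ to be the maximal submodule. It restricts to the maximal submodules for both $W$ and $\C^q$, so Proposition~\ref{sep} applies.
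\end{proof}

\section{Example: the case $n=2$, $\lambda=(1)$}\label{s7}

Write $w_i=\zeta_{i1}$. The weight space of $\oV_2(p,(1))$ of weight $\mu=(2,1)$ has the basis
\[
a=B_1^+B_1^+w_2,\qquad b=B_1^+B_2^+w_1,\qquad c=B_2^+B_1^+w_1.
\]
Take $p=0$, for which $L_2(0,(1))$ is neither unitary nor finite-dimensional. Three of the six paths in $\mathbb W_3((1))$ have an ascent at $1$:
\[
\begin{array}{c|c|c|c|c}
T&\bc(T)&\df(T)&\tau(T)&v_A\\ \hline
\varnothing,\varnothing,\varnothing,(1)&(0,0,0)&0&(1)&a\\
\varnothing,\varnothing,(1),(1)&(0,0,0)&0&(1)&b\\
\varnothing,(1),(2),(1)&(0,1,-1)&1&(2,1)&32(c-a)
\end{array}
\]
For the first two paths $\psi_T=\xi_T$. For the third, \eqref{Y} gives
\[
\psi_T=(2Y_3)^4E_{21}R_{13}^+w_1=16\big(B_3^+B_2^+w_1+B_3^+B_1^+w_2-R_{12}^+w_3\big).
\]
In agreement with Theorem~\ref{main}, $c-a$ is killed by $B_1^-$, $B_2^-$ and $E_{12}$.

The same weight space shows why the tableau vectors have to depend on $p$.

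\begin{Proposition}
There is no basis of $U(\g_2^+)\otimes F_2((1))$ such that, for all $p$, every submodule of $\oV_2(p,(1))$ is spanned by a subset of it.
\end{Proposition}
\begin{proof}
By \eqref{rel}, the vectors $a-c$, $B_1^+w_2-B_2^+w_1$ and $B_1^+w_1$ are lowest weight vectors for $p=0$, $2$ and $-2$ respectively. In weight $(2,1)$, the submodules they generate are
\[
N_0=\C(a-c),\qquad N_2=\C(a-b),\qquad N_{-2}=\C(a+b)\oplus\C c.
\]
The plane $N_{-2}$ meets both lines trivially, but it contains $2(a-c)-(a-b)$. This is impossible for three subspaces spanned by subsets of one basis.
\end{proof}

\appendix

\section{Enumeration of the tableaux}\label{appA}

We prove Lemma~\ref{count}. The branching and Pieri rules \cite{Mac}, applied to \eqref{char}, give
\[
\ch\oV_n(p,\lambda)=\sum_\kappa h_{\kappa\lambda}(t_n)\ch\oV_{n-1}(p,\kappa),\qquad h_{\kappa\lambda}(t)=\frac1{1-t}\sum_\nu t^{|\kappa/\nu|+|\lambda/\nu|},
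\]
where $\kappa/\nu$ and $\lambda/\nu$ are horizontal strips. A tableau is a concatenation of $n$ paths that have only ascents. It therefore suffices to show that $h_{\kappa\lambda}$ counts such paths from $\kappa$ to $\lambda$ by length.

Choose $H\in\mathbb X$, $H>1$, such that all positions $\ge H$ are holes of both partitions. Take a space with basis $f_x$, for $x\in\mathbb X$ and $x\le H$, and put $f_{H+1}=0$. Represent a partition by the ordered wedge product of the $f_x$ over its holes $x\le H$. Removing a horizontal strip moves a set of holes one step to the right, and adding one moves a set of holes one step to the left. With $S_\pm f_x=f_{x\pm1}$, the polynomial $(1-t)h_{\kappa\lambda}$ is thus the matrix entry from $\kappa$ to $\lambda$ of the exterior power of $(1+tS_-)(1+tS_+)$.

A step that moves a hole from $x$ to $x'$ has residue $(x^2-x'^2)/2$. A path with only ascents therefore consists of three phases. In the first, holes move away from $0$, each at most once and in a prescribed order, the outermost first. In the last, holes move towards $0$, each at most once, the innermost first. Holes beyond $H$ take no part. These two phases are counted by the exterior powers of $1+tO$ and $1+tI$, where
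\[
Of_x=\begin{cases}f_{x+\sgn x}&x\ne0,\\ f_1+f_{-1}&x=0,\end{cases}\qquad If_x=\begin{cases}f_{x-\sgn x}&|x|\ge1,\\0&|x|<1.\end{cases}
\]

In the middle phase all residues are zero, and every intermediate partition has a particle at $0^*$. Its generating function is $1+t$ if both of $\pm0^*$ are holes, and $1/(1-t)$ if both are particles. If exactly one of $\pm\frac12$ is a hole, it is $1/(1-t)$ or $t/(1-t)$ according to whether that hole ends in its original position or not. So the middle phase is counted by $1/(1-t)$ times the exterior power of the operator $\Omega$ given by
\[
\Omega f_0=(1-t^2)f_0\quad(p\text{ odd}),\qquad \Omega f_{\pm1/2}=f_{\pm1/2}+tf_{\mp1/2}\quad(p\text{ even}),
\]
with all other $f_x$ fixed. It remains to observe that
\[
(1+tI)\,\Omega\,(1+tO)=(1+tS_-)(1+tS_+).
\]
Both sides send $f_x$ to $(1+t^2)f_x+tf_{x-1}+tf_{x+1}$ for $x<H$, and $f_H$ to $f_H+tf_{H-1}$. This proves the lemma.

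In the setting of Section~\ref{s6}, adjoining an even letter gives the same recursion for characters. Adjoining an odd letter gives the recursion with vertical strips, by the corresponding rules for hook Schur functions \cite{BR}. Conjugation and the substitution $p\mapsto-p$ reduce that case to the one just treated.

\section{The function $\theta(u)$}\label{appB}

We prove Lemma~\ref{bubble}. Since $e$ has rank at most one on $Z_T$, the relation $e(u-D)^{-1}e=\theta(u)e$ holds with $\theta(u)=\operatorname{tr}(e(u-D)^{-1})$. In the basis of Lemma~\ref{tri} the matrices of $s$, $e$ and $D$ are polynomial in $p$, so it suffices to compute $\theta$ for irrational $p$.

For such $p$ the eigenvalues of $D$ are $0$ and the elements of $\mathcal D$. They are distinct and different from $\pm1$. Moreover $d+d'\ne0$ unless $d=d'=0$, since an addable box and a removable box never have the same content. In an eigenbasis write $e_{dd'}=\eta_d\epsilon_{d'}$. Then \eqref{sed} gives
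\[
(d+d')s_{dd'}=2(\eta_d\epsilon_{d'}-\delta_{dd'}).
\]
The case $d=d'=0$ shows that $\eta_0\epsilon_0=1$. For $d\ne0$ we have $\eta_d\ne0$. Otherwise the only non-zero entry in row $d$ of $s$ would be $s_{dd}=-1/d$, contrary to $s^2=1$. Row $d$ of the equation $s\eta=\eta$ therefore yields
\[
2\sum_{d'}\frac{\eta_{d'}\epsilon_{d'}}{d+d'}=1+\frac1d .
\]
Thus $h(u)=u+1+2u\theta(-u)$ vanishes at every $d\in\mathcal D$. It has at most simple poles, located at the points $-d$, and it equals $u+O(1)$ at infinity. Hence
\[
h(u)=(u+\beta)\prod_{d\in\mathcal D}\frac{u-d}{u+d}
\]
for some constant $\beta$. A partition has one more addable box than removable boxes, so $\#\mathcal D$ is odd and $h(0)=-\beta$. On the other hand $h(0)=1-2\eta_0\epsilon_0=-1$. So $\beta=1$, as required.

\end{document}
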